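\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\defin#1{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\me}{\operatorname{me}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Linear systems on graphs of large girth\\ and the speed of L\"uck approximation}
\author{Claude}
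\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal speed of convergence in L\"uck's approximation theorem for
non-abelian free groups and their direct products. For every complex and every normal
subgroup of finite index, the error is at most a constant divided by the girth of the
subgroup, and this order is attained. The proof rests on an estimate for the number of
independent solutions of a linear system carried by a graph. This estimate is uniform in
the complex coefficients of the system, in the dimensions and in the degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a finitely generated group $\Gamma$ act freely and cocompactly on a CW-complex $X$.
L\"uck's approximation theorem \cite{Lu94} states that
\[
\lim_{n\to\infty}\frac{b_k(\Lambda_n\backslash X)}{[\Gamma:\Lambda_n]}=\beta_k^{(2)}(X,\Gamma)
\]
for every \defin{residual chain} $(\Lambda_n)_n$, that is, every decreasing sequence of
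normal subgroups of finite index whose intersection is trivial. We study the problem of
finding the speed of this convergence (see \cite{CW} and the survey \cite{Lu16}).
The index alone does not control the error, as one sees already for $\Z^2$. The natural
parameter is the \defin{girth}: once a finite generating set is fixed, $\girth(\Lambda)$ is
the least word length of a non-trivial element of the normal subgroup $\Lambda$.

L\"uck's logarithmic bound for the spectral density gives an error
$O(1/\log\girth(\Lambda))$, as made explicit by Clair and Whyte \cite{CW}. They obtain
better estimates when the Laplacian has a spectral gap, in the spirit of Sarnak and Xue
\cite{SX}, or a positive Novikov--Shubin invariant. For free groups, positivity is a theorem
of Sauer \cite{Sa}. It yields a negative power of the girth, with an exponent that depends
on $X$ and can be arbitrarily close to $0$. For general groups the logarithmic spectral
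bound is almost optimal, by work of Grabowski \cite{Gr}. There are also power savings in
the index along $p$-adic analytic towers \cite{BLLS}, but these are specific to such towers.

Our first result solves the problem for direct products of free groups. They are equipped
with the union of free bases of the factors as generating set.

\begin{theo}[Theorem~\ref{th:betti} and Example~\ref{ex:sharp}]\label{th:intro-betti}
Let $\Gamma=F_1\times\dots\times F_m$, where $m\geq1$ and the $F_i$ are non-abelian free
groups of finite rank. For every free cocompact $\Gamma$-CW-complex $X$ there is a constant
$C$ such that, for every $k$ and every normal subgroup $\Lambda$ of finite index,
\[
0\ \leq\ \frac{b_k(\Lambda\backslash X)}{[\Gamma:\Lambda]}-\beta_k^{(2)}(X,\Gamma)
\ \leq\ \frac{C}{\girth(\Lambda)}.
\]
Moreover, for some $X$, some $k$ and some residual chain $(\Lambda_n)_n$, the difference
equals $1/\girth(\Lambda_n)$ for every $n$.
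\end{theo}

For $m=1$ this replaces an exponent depending on $X$ by the optimal one. For $m\geq2$, the
only earlier bound we know for arbitrary complexes and chains is the logarithmic one. For
instance, along the principal congruence subgroups of a product of free subgroups of
$\mathrm{SL}(2,\Z)$, at arbitrary levels, the error improves from
$O(1/\log\log[\Gamma:\Lambda])$ to $O(1/\log[\Gamma:\Lambda])$
(Corollary~\ref{cor:congruence}). We do not settle the problem for arbitrary residually
finite groups; see Question~\ref{q:general}.

\bigskip
The proof makes no use of spectral density estimates. It goes through a statement about
finite graphs in which the coefficients are arbitrary. A \emph{sheaf} $\cF$ on a graph is a
linear system with a vector space of unknowns $\cF(v)$ at each vertex and a vector space of
equations $\cF(e)$ at each edge. We write $h^0(\cF)$ for the dimension of its space of
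solutions. A subsystem with more unknowns than equations forces solutions to exist. The
largest difference obtained in this way is Friedman's \emph{maximum excess} $\me(\cF)$
\cite{Fr}. Our second result says that on a graph of large girth this count accounts for
almost all solutions.

\begin{theo}[Theorem~\ref{th:sheaf}]\label{th:intro-sheaf}
Every sheaf $\cF$ of finite-dimensional complex vector spaces on a finite graph of girth
$g$ satisfies
\[
\me(\cF)\ \leq\ h^0(\cF)\ \leq\ \me(\cF)+\frac2g\sum_e\dim\cF(e).
\]
\end{theo}

The closest earlier result is due to Friedman \cite{Fr}. He identifies the maximum excess
with a Betti number after a generic twist of the coefficients and passage to a cover whose
abelian girth is large in terms of the dimensions. Theorem~\ref{th:intro-sheaf} involves no
twist, and the dimensions may be arbitrarily large compared with $g$. This is what allows
us to treat the factors of $\Gamma$ one at a time, with the other factors absorbed in the
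coefficients.

To prove Theorem~\ref{th:intro-sheaf} we look for Hermitian forms on the spaces $\cF(e)$ in
which no solution loses energy as it moves away from an edge. Solutions then cannot
concentrate on one edge, and a trace computation bounds their number. A fixed point argument
shows that such forms exist unless solutions can be extended with exponential decay on the
universal cover. In that case, von Neumann dimension shows that there are more unknowns
than equations.

Several ingredients are classical. Bounding a dimension by the diagonal of a projection is
the method of DeGeorge and Wallach \cite{DW}. Choosing inner products adapted to a matrix in
order to bound its rank is a technique used for design matrices in \cite{BDWY}. The map to
which we apply the fixed point theorem is the usual Schur complement recursion on a tree,
and the fixed point argument follows the proof of the Perron--Frobenius theorem by Brouwer's
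theorem.

\bigskip
Uniformity in the coefficients also gives a bound on eigenvalue multiplicities that needs
neither symmetry nor any control on the size of the entries.

\begin{coro}[Corollary~\ref{cor:multiplicity}]
Let $Y$ be a simple $d$-regular graph with $n$ vertices and girth $g$, where $d\geq2$. Let
$M$ be a complex matrix whose non-zero off-diagonal entries are exactly those indexed by
adjacent vertices of $Y$. Then every eigenspace of $M$ has dimension at most $2dn/g$.
\end{coro}

\section{Preliminaries}

\subsection{Graphs}

Graphs may have loops and multiple edges. Each edge $e$ has two orientations $a$ and
$\bar a$, called \defin{arcs}. An arc has an origin $o(a)$ and a terminus $t(a)=o(\bar a)$.
We write $a\to b$ when $o(b)=t(a)$ and $b\neq\bar a$. A \defin{reduced path} is a sequence
of arcs $a_1\to\dots\to a_j$ with $j\geq1$. The \defin{girth} of a graph is the length of
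its shortest cycle; a loop has length $1$ and a double edge has length $2$. In a graph of
girth $g$, a non-trivial deck transformation of the universal cover of a component moves
every vertex by at least $g$.

\begin{defi}
The \defin{radius} $r(e)\in\{1,2,\dots,\infty\}$ of an edge $e$ is the supremum of the
integers $r$ with the following property: the reduced paths with at most $r$ arcs, whose
first arc is an orientation of $e$, have pairwise distinct last arcs.
\end{defi}

\begin{lemm}\label{lem:radius}
In a graph of girth at least $g$, every edge satisfies $r(e)\geq g/2$.
\end{lemm}

\begin{proof}
Since $r(e)\geq1$, we may assume $g\geq2$. Put $r=\lfloor g/2\rfloor+1$, and lift the paths
in the definition to the universal cover, starting from one lift $\tilde e$ of $e$. In a
tree, distinct paths of this kind have distinct last arcs. The origins of these arcs are
within distance $r-3/2$ of the midpoint of $\tilde e$, hence within distance $2r-3<g$ of
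each other. So no two of the last arcs are related by a deck transformation.
\end{proof}

\subsection{Sheaves and maximum excess}

\begin{defi}
A \defin{sheaf} $\cF$ on a graph consists of finite-dimensional complex vector spaces
$\cF(v)$ and $\cF(e)$, one for each vertex and each edge, and of a linear map
$\rho_a\colon\cF(o(a))\to\cF(a)$ for each arc. Here $\cF(a)=\cF(\bar a)$ denotes the space
of the underlying edge.

A \defin{section} is a family of vectors $x_v\in\cF(v)$ such that
$\rho_ax_{o(a)}=\rho_{\bar a}x_{t(a)}$ for every arc $a$. A \defin{subsheaf} is a family of
subspaces $\cG(v)\subset\cF(v)$ and $\cG(e)\subset\cF(e)$ such that
$\rho_a\cG(o(a))\subset\cG(a)$ for every $a$.
\end{defi}

On a finite graph, we denote by $h^0(\cF)$ the dimension of the space of sections. The
\defin{Euler characteristic} and the \defin{maximum excess} are
\[
\chi(\cF)=\sum_v\dim\cF(v)-\sum_e\dim\cF(e),\qquad
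\me(\cF)=\max_{\cG\subset\cF}\chi(\cG).
\]
The zero subsheaf shows that $\me(\cF)\geq0$. Every subsheaf satisfies
$\chi(\cG)\leq h^0(\cG)\leq h^0(\cF)$, so
\begin{equation}\label{eq:easy}
\me(\cF)\leq h^0(\cF).
\end{equation}
The next lemma is due to Friedman \cite{Fr}. We include the short proof.

\begin{lemm}\label{lem:excess}
Let $\cF$ be a sheaf on a finite graph $Y$.
\begin{enumerate}
\item Among the subsheaves $\cG$ with $\chi(\cG)=\me(\cF)$, there is one contained in all
the others.
\item If $\pi\colon Z\to Y$ is a Galois covering of finite degree $N$, then
$\me(\pi^*\cF)=N\me(\cF)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\chi(\cG\cap\cG')+\chi(\cG+\cG')=\chi(\cG)+\chi(\cG')$. The maximizers are
therefore closed under intersection, which proves the first item.

Pulling back multiplies $\chi$ by $N$, so $\me(\pi^*\cF)\geq N\me(\cF)$. The smallest
maximizer in $\pi^*\cF$ is unique, hence invariant under the deck group. It is thus the
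pull-back of a subsheaf of $\cF$, which gives the other inequality.
\end{proof}

\subsection{Square-summable sections}\label{sec:l2}

Let $Y$ be finite and connected, with universal cover $T$ and fundamental group $\Pi$. Fix
inner products on the spaces of a sheaf $\cF$ on $Y$, choose an orientation $a$ of each
edge, and lift these data to $T$. The operator
\[
\delta\colon\bigoplus_{v\in T}^{\ell^2}\cF(v)\longrightarrow
\bigoplus_{e\in T}^{\ell^2}\cF(e),\qquad
(\delta x)_a=\rho_{\bar a}x_{t(a)}-\rho_ax_{o(a)},
\]
is bounded and $\Pi$-equivariant. Its source and target are finite sums of copies of
$\ell^2(\Pi)$. Additivity of the von Neumann dimension \cite[Theorem~1.12]{Lu02} gives
\[
\chi(\cF)=\dim_\Pi\ker\delta-\dim_\Pi(\operatorname{Im}\delta)^\perp .
\]
A non-zero Hilbert module has positive dimension. So if $\delta$ has dense image, then
$\chi(\cF)\geq0$, and the inequality is strict when $\ker\delta\neq0$.

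\section{Fluxes, excess and girth}

In this section $\cF$ is a sheaf on a finite graph. For a Hermitian form $q$ we write $q(y)$
instead of $q(y,y)$.

\subsection{Fluxes}

\begin{defi}\label{def:flux}
A \defin{flux} on $\cF$ is a family $q=(q_a)_a$ of positive semidefinite Hermitian forms
$q_a$ on $\cF(a)$, indexed by the arcs, such that
\begin{equation}\label{eq:flux}
q_a(\rho_{\bar a}x)\ \leq\sum_{b\,:\,a\to b}q_b(\rho_bx)
\qquad\text{for every arc $a$ and every }x\in\cF(t(a)).
\end{equation}
The forms $q_a$ and $q_{\bar a}$ need not agree.
\end{defi}

Given a flux and an edge $e$ with orientations $a$ and $\bar a$, put $Q_e=q_a+q_{\bar a}$.
The \defin{null subsheaf} $\cF^q$ is defined by
\[
\cF^q(e)=\{y: Q_e(y)=0\},\qquad
\cF^q(v)=\{x:\rho_bx\in\cF^q(b)\text{ whenever }o(b)=v\}.
\]

\begin{lemm}\label{lem:trace}
For every flux $q$ on $\cF$,
\[
h^0(\cF)\leq h^0(\cF^q)+\sum_e\frac{\dim\cF(e)-\dim\cF^q(e)}{r(e)}.
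\]
\end{lemm}

\begin{proof}
The forms $Q_e$ make $H=\bigoplus_e\cF(e)/\cF^q(e)$ a Hilbert space. A section $x$ has a
value $y_a=y_{\bar a}=\rho_ax_{o(a)}$ on each edge, and so defines a vector $y\in H$. Let
$K\subset H$ be the space of these vectors. The sections with $y=0$ in $H$ are those of
$\cF^q$, so $\dim K=h^0(\cF)-h^0(\cF^q)$.

By \eqref{eq:flux}, the values of a section satisfy $q_a(y_a)\leq\sum_{a\to b}q_b(y_b)$.
Iterating, we get for every $j\geq1$
\[
q_a(y_a)\leq\sum_{a=a_1\to\dots\to a_j}q_{a_j}(y_{a_j}).
\]
Sum this over the two orientations of an edge $e$ and over $1\leq j\leq r$, where
$r\leq r(e)$ is finite. By the definition of $r(e)$, each arc occurs at most once as a last
arc on the right. Therefore
\[
r\,Q_e(y_e)\leq\sum_bq_b(y_b)=\|y\|^2 .
\]
Let $P$ and $P_e$ be the orthogonal projections of $H$ onto $K$ and onto the summand indexed
by $e$. We have shown that the positive operator $PP_eP$ has norm at most $1/r(e)$. Its rank
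is at most that of $P_e$. Hence
\[
\dim K=\Tr P=\sum_e\Tr(PP_eP)\leq\sum_e\frac{\rank P_e}{r(e)}.\qedhere
\]
\end{proof}

\subsection{Existence of fluxes}

\begin{prop}\label{prop:existence}
If $\chi(\cF)\leq0$ and some edge space is non-zero, then $\cF$ carries a non-zero flux.
\end{prop}

\begin{proof}
Suppose first that $\rho_{\bar a}$ is not surjective for some arc $a$. Choose a non-zero
positive semidefinite form $q_a$ vanishing on the image of $\rho_{\bar a}$, and put $q_b=0$
for $b\neq a$. The left side of \eqref{eq:flux} is then always zero, so $q$ is a flux. From
now on all the maps $\rho_a$ are assumed surjective.

\medskip
\emph{The recursion.} For a family $p=(p_a)_a$ of positive definite forms, set
\[
\Phi(p)_a(y)=\min\Bigl\{\sum_{b\,:\,a\to b}p_b(\rho_bx)\ :\
x\in\cF(t(a)),\ \rho_{\bar a}x=y\Bigr\}.
\]
The expression being minimized is a positive semidefinite form in $x$. For such a form, a
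subspace and its orthogonal span the whole space. Applying this to $\ker\rho_{\bar a}$, we
find a linear right inverse $\sigma_a\colon\cF(a)\to\cF(t(a))$ of $\rho_{\bar a}$ whose
image is orthogonal to $\ker\rho_{\bar a}$. The minimum is attained at $x=\sigma_ay$. In
particular $\Phi(p)_a$ is a positive semidefinite Hermitian form.

The map $\Phi$ preserves the order and is positively homogeneous. Thus
$(1-\eta)p\leq p'\leq(1+\eta)p$ implies $(1-\eta)\Phi(p)\leq\Phi(p')\leq(1+\eta)\Phi(p)$,
and $\Phi$ is continuous on positive definite families.

\medskip
\emph{The fixed point.} Fix a positive definite family $h$. For any family $q$, let $\Tr q$
be the sum of the traces of the $q_a$ with respect to the $h_a$. The positive semidefinite
families of trace $1$ form a non-empty compact convex set. For $\varepsilon>0$, the formula
\[
q\longmapsto
\frac{\Phi(q+\varepsilon h)+\varepsilon h}{\Tr\bigl(\Phi(q+\varepsilon h)+\varepsilon h\bigr)}
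\]
defines a continuous map of this set to itself. By Brouwer's theorem there are a family
$q^\varepsilon$ in this set and a number $\lambda_\varepsilon>0$ such that
\begin{equation}\label{eq:fixed}
\Phi(q^\varepsilon+\varepsilon h)+\varepsilon h=\lambda_\varepsilon q^\varepsilon .
\end{equation}

\medskip
\emph{We claim that $\lambda_\varepsilon\geq1$.} Suppose that
$\lambda=\lambda_\varepsilon<1$, and put $p=q^\varepsilon+\varepsilon h$. Then $p$ is
positive definite and $\Phi(p)\leq\lambda p$. The corresponding right inverses satisfy
\begin{equation}\label{eq:decay}
\sum_{b\,:\,a\to b}p_b(\rho_b\sigma_ay)\leq\lambda\,p_a(y),\qquad
\|\sigma_ay\|^2\leq c\,p_a(y),
\end{equation}
for some constant $c$, once inner products are fixed on the vertex spaces.

Lift all the data to the universal cover $T$ of a component of the graph. Given an arc $a$
of $T$ and $y\in\cF(a)$, define a family $x^{a,y}$ on the vertices of $T$ as follows. Start
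with $y_a=y$. Whenever $y_b$ has been defined, put
\[
x^{a,y}_{t(b)}=\sigma_by_b,\qquad y_{b'}=\rho_{b'}\sigma_by_b\quad\text{for all }b\to b'.
\]
Since $T$ is a tree, this assigns exactly one vector to each vertex of the half-tree into
which $a$ points. Extend $x^{a,y}$ by zero on the other half.

By \eqref{eq:decay}, the sum of the $p_b(y_b)$ over the arcs $b$ reached after $j$ steps is
at most $\lambda^jp_a(y)$. Hence $x^{a,y}$ is square-summable. By construction,
$\delta x^{a,y}$ equals $\pm y$ on the edge of $a$ and vanishes on every other edge. So the
operator $\delta$ of Section~\ref{sec:l2} has dense image. Moreover $x^{a,y}+x^{\bar a,y}$
lies in $\ker\delta$, and it is non-zero if $y\neq0$.

It follows that $\cF$ has non-negative Euler characteristic on each component, and positive
Euler characteristic on a component with a non-zero edge space. This contradicts
$\chi(\cF)\leq0$ and proves the claim.

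\medskip
\emph{Passage to the limit.} By the claim, \eqref{eq:fixed} and the definition of $\Phi$,
every $x\in\cF(t(a))$ satisfies
\[
q^\varepsilon_a(\rho_{\bar a}x)\leq
\sum_{b\,:\,a\to b}(q^\varepsilon_b+\varepsilon h_b)(\rho_bx)
+\varepsilon h_a(\rho_{\bar a}x).
\]
Any limit point of $q^\varepsilon$ as $\varepsilon\to0$ is therefore a flux of trace $1$.
\end{proof}

\subsection{The dimension of the space of sections}

\begin{theo}\label{th:sheaf}
Every sheaf $\cF$ on a finite graph satisfies
\[
\me(\cF)\ \leq\ h^0(\cF)\ \leq\ \me(\cF)+\sum_e\frac{\dim\cF(e)}{r(e)}.
\]
If the graph has girth at least $g$, the last sum is at most $\frac2g\sum_e\dim\cF(e)$.
\end{theo}

\begin{proof}
The lower bound is \eqref{eq:easy}, and the last assertion follows from
Lemma~\ref{lem:radius}. We prove the upper bound by induction on the sum of the dimensions
of all the vertex and edge spaces. It is clear for $\cF=0$, so assume $\cF\neq0$.

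Suppose that $\me(\cF)>0$. Let $\cG$ be the smallest maximizer given by
Lemma~\ref{lem:excess}, and choose a vertex $v$ with $\cG(v)\neq0$. Let $\cF'$ be obtained
from $\cF$ by replacing $\cF(v)$ with a hyperplane that does not contain $\cG(v)$. No
subsheaf of $\cF'$ contains $\cG$, so $\me(\cF')\leq\me(\cF)-1$. We have imposed one linear
condition on sections, so $h^0(\cF)\leq h^0(\cF')+1$. The bound for $\cF'$ therefore
implies the bound for $\cF$.

Suppose now that $\me(\cF)=0$. Then $\chi(\cF)\leq0$, and since $\cF\neq0$, some edge space
is non-zero. Proposition~\ref{prop:existence} provides a non-zero flux $q$. Its null
subsheaf $\cF^q$ is proper and has maximum excess $0$. By induction,
\[
h^0(\cF^q)\leq\sum_e\frac{\dim\cF^q(e)}{r(e)},
\]
and Lemma~\ref{lem:trace} completes the proof.
\end{proof}

\subsection{Eigenvalue multiplicities}

\begin{coro}\label{cor:multiplicity}
Let $Y$ be a simple $d$-regular graph with $n$ vertices and girth $g$, where $d\geq2$. Let
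$M$ be a complex matrix indexed by its vertices such that, for $u\neq v$, we have
$M_{vu}\neq0$ if and only if $u$ and $v$ are adjacent. Then every eigenspace of $M$ has
dimension at most $2dn/g$.
\end{coro}

\begin{proof}
The diagonal of $M$ is arbitrary, so it suffices to consider $\ker M$. Let $N[v]$ consist of
$v$ and its neighbours. Define
\[
\cF(v)=\Bigl\{z\in\C^{N[v]}:\sum_{u\in N[v]}M_{vu}z_u=0\Bigr\},\qquad
\cF(uv)=\C^{\{u,v\}},
\]
with the coordinate projections as maps. Then $h^0(\cF)=\dim\ker M$ and
$\sum_e\dim\cF(e)=dn$. By Theorem~\ref{th:sheaf}, it remains to check that every subsheaf
$\cG$ has $\chi(\cG)\leq0$.

We share $\dim\cG(uv)$ between the endpoints of the edge $uv$. If $\cG(uv)$ is the line
$\{z_v=0\}$, we give $1-1/d$ to $v$ and $1/d$ to $u$, and symmetrically for the line
$\{z_u=0\}$. In all other cases we share equally. We claim that each vertex $v$ receives at
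least $\dim\cG(v)$.

Let $J$ be the set of neighbours $u$ such that $\cG(uv)$ contains the line $\{z_v=0\}$, and
put $j=|J|\leq d$. The vectors of $\cG(v)$ with $z_v=0$ are supported on $J$, where they
satisfy one equation with non-zero coefficients. They form a space of dimension at most
$\max(j-1,0)\leq j(1-1/d)$. If this space is all of $\cG(v)$, the claim follows.

Otherwise $\dim\cG(v)\leq\max(j,1)$, and every $\cG(uv)$ contains a vector with $z_v\neq0$.
Each edge from $v$ to $J$ then gives $1$ to $v$, and each other edge at $v$ gives at least
$1/d$. The total is at least $j+(d-j)/d\geq\max(j,1)$.
\end{proof}

\begin{rema}
The same bound holds for some non-linear systems. For arbitrary polynomials $P_v\in\C[z]$,
the solutions of
\[
\sum_{u\text{ adjacent to }v}z_u=P_v(z_v)\qquad(v\in Y)
\]
form an algebraic set of dimension at most $2dn/g$. Indeed,
Corollary~\ref{cor:multiplicity} applies to the Jacobian matrix at each solution.
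\end{rema}

\section{$\ell^2$-Betti numbers}

\subsection{Free groups}

Let $F$ be a free group with finite basis $S$. We call a representation $(\tau,V)$ of $F$
\defin{monomial} if it has finite image and comes with a decomposition
$V=\bigoplus_{y\in Y}V_y$ into finitely many lines that $F$ permutes transitively. Its
\defin{Schreier graph}, also denoted by $Y$, has an edge from $y$ to $sy$ for each $y\in Y$
and $s\in S$. For example, if $N$ has finite index in $F$ and $\psi$ is a character of $N$
of finite order, then $\Ind_N^F\psi$ is monomial with $Y=F/N$.

Let $B$ be a ball of $F$ centred at the identity. Let $U$ and $U'$ be finite-dimensional
complex vector spaces, and let $A=(A_w)_{w\in B}$ be a family of linear maps $U\to U'$. Put
\[
\tau(A)=\sum_{w\in B}A_w\otimes\tau(w)\colon\ U\otimes V\longrightarrow U'\otimes V .
\]

\begin{prop}\label{prop:free}
There is an integer $\kappa(A)$ such that every monomial representation $(\tau,V)$, with
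Schreier graph $Y$, satisfies
\[
0\leq\frac{\dim\ker\tau(A)}{\dim V}-\kappa(A)\leq
\frac{|B|\dim U}{\dim V}\sum_{e\text{ edge of }Y}\frac1{r(e)} .
\]
If $Y$ has girth at least $g$, the right side is at most $2|S|\,|B|\dim U/g$.
\end{prop}

\begin{proof}
For $s\in S$, let $B_s=\{w\in B:sw\in B\}$. Consider the spaces
\[
W=\Bigl\{(u_w)_w\in U^B:\sum_wA_wu_w=0\Bigr\},\qquad E_s=U^{B_s},
\]
and the maps $\alpha_s,\beta_s\colon W\to E_s$ given by
\[
\alpha_s(u)=(u_w)_{w\in B_s},\qquad \beta_s(u)=(u_{sw})_{w\in B_s}.
\]
They define a sheaf $\cA$ on the rose with petals indexed by $S$. We set
$\kappa(A)=\me(\cA)$.

Define a sheaf $\cA_\tau$ on $Y$ as follows. The space at $y$ is $W\otimes V_y$, and the
space on the edge from $y$ to $sy$ is $E_s\otimes V_{sy}$. The maps into this edge space are
$\alpha_s\otimes\tau(s)$ from $y$ and $\beta_s\otimes1$ from $sy$. A section is thus a
family $(\xi_w)_{w\in B}$ in $U\otimes V$ satisfying
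\[
\sum_w(A_w\otimes1)\xi_w=0,\qquad
\xi_{sw}=(1\otimes\tau(s))\xi_w\quad(s\in S,\ w\in B_s).
\]
The ball $B$ is connected by the edges $\{w,sw\}$. The second set of equations therefore
says exactly that $\xi_w=(1\otimes\tau(w))\xi_1$ for all $w\in B$. Hence
$h^0(\cA_\tau)=\dim\ker\tau(A)$.

Fix $y_0\in Y$ and a non-zero vector $v_0\in V_{y_0}$. The Schreier graph $Z$ of the finite
group $F/\ker\tau$ is a Galois cover of the rose, and also of $Y$ through
$\gamma\mapsto\gamma y_0$. At a vertex $\gamma$ of $Z$, use $\tau(\gamma)v_0$ as a basis of
$V_{\gamma y_0}$. These bases identify the pull-back of $\cA_\tau$ to $Z$ with the pull-back
of $\cA$. Applying Lemma~\ref{lem:excess} to both coverings gives
\[
\me(\cA_\tau)=\kappa(A)\dim V .
\]
Every edge space of $\cA_\tau$ has dimension at most $|B|\dim U$, and $Y$ has $|S|\dim V$
edges. The result now follows from Theorem~\ref{th:sheaf}.
\end{proof}

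\subsection{Products of free groups}

Let $\Gamma=F_1\times\dots\times F_m$, where $F_i$ is free with finite basis $S_i$ and
$|S_i|\geq2$. Let $A$ be a matrix over $\Z\Gamma$ with $b$ columns. Choose balls
$B_i\subset F_i$ centred at the identity such that the entries of $A$ are supported on
$B_1\times\dots\times B_m$, and put
\[
C_A=2b\sum_{i=1}^m|S_i|\,|B_i| .
\]
For a finite-dimensional representation $\tau$ of $\Gamma$, the \defin{normalized nullity}
is
\[
\nu_A(\tau)=\frac{\dim\ker\tau(A)}{\dim\tau}.
\]
We write $\nu_A^{(2)}$ for the von Neumann dimension of the kernel of $A$ on
$\ell^2(\Gamma)^b$. We use L\"uck's theorem \cite{Lu94} (see also \cite[Chapter~13]{Lu02})
in the following form: $\nu_A(\C[\Gamma/\Lambda_n])$ tends to $\nu_A^{(2)}$ along every
residual chain $(\Lambda_n)_n$.

\begin{lemm}\label{lem:tensor}
Let $\tau_i$ be a monomial representation of $F_i$ whose Schreier graph has girth at least
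$g$, for $1\leq i\leq m$. Then
\[
0\leq\nu_A(\tau_1\otimes\dots\otimes\tau_m)-\nu_A^{(2)}\leq\frac{C_A}{g}.
\]
\end{lemm}

\begin{proof}
For each $i$, let $\tau_i'$ be another monomial representation of $F_i$, with Schreier graph
of girth at least $g'$. We replace the $\tau_i$ by the $\tau_i'$ one at a time.

At the $i$-th step, the other factors act on a fixed space $D$. On $U=\C^b\otimes D$, the
matrix $A$ defines a family $A'=(A'_w)_{w\in B_i}$ as in Proposition~\ref{prop:free}. Put
$c_i=2b|S_i|\,|B_i|$. Dividing the conclusion of that proposition by $\dim D$, we see that
the normalized nullities before and after the replacement lie respectively in
\[
\frac{\kappa(A')}{\dim D}+\Bigl[0,\frac{c_i}{g}\Bigr]
\qquad\text{and}\qquad
\frac{\kappa(A')}{\dim D}+\Bigl[0,\frac{c_i}{g'}\Bigr].
\]
Summing the differences over the $m$ steps gives
\[
-\frac{C_A}{g'}\leq
\nu_A(\tau_1\otimes\dots\otimes\tau_m)-\nu_A(\tau_1'\otimes\dots\otimes\tau_m')
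\leq\frac{C_A}{g}.
\]
Now let each $\tau_i'$ run through the regular representations of the quotients of $F_i$ by
a residual chain. Then $g'\to\infty$, and $\nu_A(\tau_1'\otimes\dots\otimes\tau_m')$ tends
to $\nu_A^{(2)}$ by L\"uck's theorem.
\end{proof}

A normal subgroup of $\Gamma$ need not be a product of subgroups of the factors. The next
lemma shows that monomial representations are enough to deal with this.

\begin{lemm}\label{lem:normal}
Let $\Lambda$ be a normal subgroup of finite index in $\Gamma$. Then $\C[\Gamma/\Lambda]$ is
a direct sum of representations $\tau_1\otimes\dots\otimes\tau_m$, where each $\tau_i$ is
monomial and has a Schreier graph of girth at least $\girth(\Lambda)/4$.
\end{lemm}

\begin{proof}
Let $N_i$ be the projection of $\Lambda$ to $F_i$. It is normal and has finite index. If
$w\in N_i$ is the projection of $\gamma\in\Lambda$, then for every $f\in F_i$,
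\begin{equation}\label{eq:comm}
[w,f]=[\gamma,f]\in\Lambda .
\end{equation}
Thus $N=N_1\times\dots\times N_m$ contains $\Lambda$, and $N/\Lambda$ is abelian. Each
character $\psi$ of $N/\Lambda$ is the product of its restrictions $\psi_i$ to the $N_i$,
and these have finite order. Inducing in stages,
\[
\C[\Gamma/\Lambda]\cong\bigoplus_\psi\Ind_N^\Gamma\psi
\cong\bigoplus_\psi\ \bigotimes_{i=1}^m\Ind_{N_i}^{F_i}\psi_i .
\]

The Schreier graph of the $i$-th factor has girth $\girth(N_i)$. Let $w\in N_i$ be
non-trivial. Since $F_i$ has trivial centre, $[w,s]\neq1$ for some $s\in S_i$. By
\eqref{eq:comm}, $\girth(\Lambda)\leq2|w|+2\leq4|w|$.
\end{proof}

\begin{theo}\label{th:betti}
Let $\Gamma$ and $A$ be as above. Every normal subgroup $\Lambda$ of finite index satisfies
\begin{equation}\label{eq:matrix}
0\leq\nu_A(\C[\Gamma/\Lambda])-\nu_A^{(2)}\leq\frac{4C_A}{\girth(\Lambda)}.
\end{equation}
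Consequently, for every free cocompact $\Gamma$-CW-complex $X$ there is a constant $C$ such
that, for all $k$ and all such $\Lambda$,
\[
0\leq\frac{b_k(\Lambda\backslash X)}{[\Gamma:\Lambda]}-\beta_k^{(2)}(X,\Gamma)
\leq\frac{C}{\girth(\Lambda)}.
\]
\end{theo}

\begin{proof}
The normalized nullity of a direct sum is a weighted average of those of its summands. So
\eqref{eq:matrix} follows from Lemmas~\ref{lem:tensor} and~\ref{lem:normal}.

Let $n_k$ be the number of orbits of $k$-cells of $X$. After choosing orbit representatives,
there are matrices $A_k$ over $\Z\Gamma$ that give the boundary maps of
$\Lambda\backslash X$ when evaluated on $\C[\Gamma/\Lambda]$, and those of the
$\ell^2$-chain complex of $X$ when evaluated on $\ell^2(\Gamma)$. By additivity of
dimension,
\begin{align*}
\frac{b_k(\Lambda\backslash X)}{[\Gamma:\Lambda]}
&=\nu_{A_k}(\C[\Gamma/\Lambda])+\nu_{A_{k+1}}(\C[\Gamma/\Lambda])-n_{k+1},\\
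\beta_k^{(2)}(X,\Gamma)&=\nu_{A_k}^{(2)}+\nu_{A_{k+1}}^{(2)}-n_{k+1}.
\end{align*}
Subtracting and using \eqref{eq:matrix} gives the result, with $C=8\max_kC_{A_k}$.
\end{proof}

\begin{coro}\label{cor:congruence}
Suppose that each $F_i$ is a subgroup of $\mathrm{SL}(2,\Z)$, and let $\Lambda(q)$ be the
kernel of reduction modulo $q$ on $\Gamma$. For every free cocompact $\Gamma$-CW-complex
$X$, as the integer $q$ tends to infinity,
\[
\frac{b_k(\Lambda(q)\backslash X)}{[\Gamma:\Lambda(q)]}
=\beta_k^{(2)}(X,\Gamma)+O\Bigl(\frac1{\log[\Gamma:\Lambda(q)]}\Bigr).
\]
\end{coro}

\begin{proof}
A matrix that is congruent to the identity modulo $q$, and different from it, has an entry
of absolute value at least $q-1$. Entries grow at most exponentially in the word length, so
$\girth(\Lambda(q))\geq c\log q$ for some $c>0$. Moreover
$[\Gamma:\Lambda(q)]\leq q^{4m}$.
\end{proof}

\subsection{Optimality}

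\begin{exam}\label{ex:sharp}
Fix $s\in S_1$. Attach a $2$-sphere at every vertex of the Cayley graph of $\Gamma$. Then
attach one free orbit of $3$-cells, with cellular boundary the difference between the
spheres at $\gamma s$ and at $\gamma$. Call the resulting complex $X$.

A $3$-cycle of $\Lambda\backslash X$ is a function on $\Gamma/\Lambda$ invariant under right
multiplication by $s$. Thus $b_3(\Lambda\backslash X)/[\Gamma:\Lambda]$ is the inverse of
the order of $s$ in $\Gamma/\Lambda$. Since $s$ has infinite order in $\Gamma$, we have
$\beta_3^{(2)}(X,\Gamma)=0$.

For $q\geq2$, the quotient of $\Gamma$ by the normal closure of $s^q$ is
\[
\bigl(\Z/q\Z*F(S_1\setminus\{s\})\bigr)\times F_2\times\dots\times F_m .
\]
It is residually finite. By the normal form in a free product, every non-trivial element of
$\Gamma$ of length less than $q$ survives in it. Hence $\Gamma$ has a normal subgroup $M_q$
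of finite index that contains $s^q$ and has girth $q$.

Put $\Lambda_n=M_2\cap M_4\cap\dots\cap M_{2^n}$. These subgroups form a residual chain.
Both the girth of $\Lambda_n$ and the order of $s$ modulo $\Lambda_n$ equal $2^n$. Therefore
\[
\frac{b_3(\Lambda_n\backslash X)}{[\Gamma:\Lambda_n]}-\beta_3^{(2)}(X,\Gamma)
=\frac1{\girth(\Lambda_n)} .
\]
\end{exam}

The proof of Proposition~\ref{prop:existence} extends solutions independently along the
branches of a tree, and we have no substitute for this step in a general Cayley graph. The
following question is left open.

\begin{ques}\label{q:general}
Let $\Gamma$ be any finitely generated residually finite group and $X$ a free cocompact
$\Gamma$-CW-complex. Is the error in L\"uck's approximation theorem
$O(\girth(\Lambda)^{-c})$ for some $c>0$?
\end{ques}

\end{document}
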